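\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Sets of infinite derivative of Weierstrass's non-differentiable function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine when Weierstrass's function $W(x)=\sum_{n\ge0}a^n\cos(b^nx)$ has at no point a finite or infinite derivative, a question left open by Hardy in 1916. The main result covers every odd integer $b\ge3$, which is Weierstrass's original range, and every even integer $b\geq 50$. It states that, for $ab>1$, an infinite derivative occurs if and only if
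\[
\sum_{n\in\Z}a^n\sin(b^nh)>\tan\delta_b\,\Big|\sum_{n\in\Z}(s_ba)^n(1-\cos(b^nh))\Big|\quad\text{for all }h\in[1,b].
\]
Here, $\delta_b$ is an explicit angle and $s_b$ is an explicit sign. The inequality holds precisely when $a$ lies below a critical value. We also find the critical value of the corresponding sine series for every real $b>1$. The proofs read the derivative off the orbits of an expanding map, and then identify an extremal orbit.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

This paper takes up a question which goes back to the first published example of a continuous function without a derivative. For $0<a<1<b$, let
\[
W(x):=\sum_{n\ge0}a^n\cos(b^nx)\quad\text{and}\quad S(x):=\sum_{n\ge0}a^n\sin(b^nx).
\]
We call a function \emph{nowhere differentiable in the generalised sense} if at no point it has a two-sided derivative, either finite or equal to $\pm\infty$. This is the property which Weierstrass \cite{Wei} established for $W$ in 1872, for odd integers $b$ with $ab>1+3\pi/2$. Bromwich \cite{Bro} relaxed the inequality to $ab>1+\frac{3\pi}{2}(1-a)$. Hardy \cite{Har} then proved that $W$ and $S$ have no \emph{finite} derivative as soon as $ab\ge1$, which is optimal. He also showed that the word `finite' cannot be dropped. Namely, if $ab\geq1$ and $a(b+1)<2$, then $S$ has an infinite derivative at some point, and so has $W$ if $b\equiv1\pmod 4$. Further sufficient conditions for Weierstrass's property are due to Behrend \cite{Beh} and Hata \cite{Hat}, among others. Hata's condition allows real $b$, and reads
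\[
ab\ge\lambda_\infty:=1+\Big(\max_{u>0}\frac{-\sin u}{u}\Big)^{-1}\quad(=5.6033\ldots).
\]
We refer to \cite{JP} for an account of these results. For large $b$ they leave open, roughly, the range $2<ab<5.6$. To our knowledge, the exact set of parameters $a$ has not been determined for any value of $b$.

Our first step parallels the work of Kesseb\"ohmer and Stratmann \cite{KS} on Minkowski's question mark function (see also \cite{Pol}). They express the difference quotients at $x$, scale by scale, through the orbit of $x$ under the Farey map. They then locate the set $\Lambda_\infty$ where the derivative equals $+\infty$ by means of ergodic averages and Cantor measures. We adopt the scale-by-scale viewpoint for the map $x\mapsto bx$. Since $W$ is not monotone, one quotient per scale no longer suffices, and we have to follow the whole rescaled graph along the orbit. For $ab>1$ and $s=\pm1$, this leads to the two-sided series
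\[
F(h):=\sum_{n\in\Z}a^n\sin(b^nh)\quad\text{and}\quad E_s(h):=\sum_{n\in\Z}(sa)^n\big(1-\cos(b^nh)\big).
\]

We first average the rescaled graphs with respect to an invariant measure. For each real $b>1$ we obtain a number $a_0(b)\in(1/b,1)$ such that $F$ is positive on $(0,\infty)$ for $a<a_0(b)$ and changes sign there for $a>a_0(b)$. We then show that
\begin{align*}
1/b<a<a_0(b)&\implies S'(0)=+\infty,\\
a_0(b)<a<1&\implies S\text{ is nowhere differentiable in the generalised sense}.
\end{align*}
The second implication remains true if arbitrary phases are inserted into the series.

For the cosine series the arithmetic of $b$ matters. For an integer $b\ge3$, put
\[
(\delta_b,s_b):=\begin{cases}(0,\,1)&\text{for }b\equiv1\pmod4,\\
(\pi/(b+1),\,-1)&\text{for }b\equiv3\pmod4,\\
(\pi/(2b-2),\,1)&\text{for }b\text{ even}.\end{cases}
\]
Also, let $x_b:=-\pi/2-\delta_b$ if $4$ divides $b$, and $x_b:=-\pi/2+\delta_b$ otherwise. Our main result, Theorem \ref{main}, concerns all odd $b\ge3$ and all even $b\ge50$. It states that the single point $x_b$ decides the question. More precisely, there is a number $a_*(b)\in(1/b,1)$ such that, for $1/b<a<1$,
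\begin{align*}
W\text{ has an infinite derivative somewhere}&\iff W'(x_b)=+\infty\\
&\iff F>\tan\delta_b\,|E_{s_b}|\text{ on }[1,b]\\
&\iff a<a_*(b).
\end{align*}
Hence, \emph{for these $b$ the conclusion of Weierstrass's theorem holds if and only if $a\ge a_*(b)$}. For odd $b$, the proof borrows a device from ergodic optimisation \cite{Bou} and combines it with a rearrangement argument.

Finally, we show that $b\,a_*(b)$ tends to $\lambda_\infty$, so that Hata's constant cannot be lowered. For large $b$ the transition is abrupt. Namely, for each fixed value of $ab\in(1,\lambda_\infty)$, and for arbitrary phases, the Hausdorff dimension of $\Lambda_\infty$ satisfies
\[
\dim_H(\Lambda_\infty)\ge1-O(1/\log b)\quad\text{as }b\to\infty.
\]

\begin{rem}
For the cosine series we do not determine the exact range of $a$ when $b$ is an even integer below $50$, or is not an integer. Some restriction on even $b$ is necessary (see Remark \ref{rem2}). The result for $S$ makes no assertion at $a=a_0(b)$.

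Infinite derivatives have been characterised for several functions built from piecewise linear pieces, such as those of Takagi \cite{AK} and Okamoto \cite{All}. There, the increments can be computed from the digits of $x$. For $W$, the rescaled graph depends non-linearly on the whole past of the orbit, and dealing with this dependence is the main task of Section \ref{sec:odd}.
\end{rem}

\section{Difference quotients along orbits revisited}

Unless stated otherwise, we assume that $0<a<1<b$ and $ab>1$, and we write
\[
\lambda:=ab,\qquad \alpha:=-\frac{\log a}{\log b}\in(0,1),\qquad\sigma:=\frac1{\lambda-1},\qquad A:=\frac a{1-a}.
\]
The distance from $u$ to $2\pi\Z$ is denoted by $\|u\|$. For arbitrary real phases $\theta_n$, let
\begin{equation}\label{f}
f(x):=\sum_{n\ge0}a^n\sin(b^nx+\theta_n)\quad\text{and}\quad\Lambda_\infty(f):=\{x:f'(x)=+\infty\}.
\end{equation}
The choices $\theta_n=0$ and $\theta_n=\pi/2$ give $S$ and $W$. Since $-f$ is again of this form, and since $W$ is even, the value $-\infty$ needs no separate treatment.

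The \emph{orbit} of $x$ is the sequence of numbers $\varphi_n(x)\in(-\pi,\pi]$ congruent to $b^nx+\theta_n$ modulo $2\pi$. For all $n\ge0$ and $h\in\R$, we have
\begin{equation}\label{resc}
a^{-n}\big(f(x+b^{-n}h)-f(x)\big)=\sum_{k\ge-n}a^k\big(\sin(\varphi_{n+k}(x)+b^kh)-\sin\varphi_{n+k}(x)\big).
\end{equation}
Accordingly, to each $\varphi\in(\R/2\pi\Z)^{\Z}$ we associate the \emph{tangent function}
\[
G_\varphi(h):=\sum_{k\in\Z}a^k\Delta_k(h),\quad\text{where}\quad\Delta_k(h):=\sin(\varphi_k+b^kh)-\sin\varphi_k.
\]
These are the Weierstrass--Mandelbrot functions of \cite{BL}. The series is dominated by $\sum_k a^k\min\{2,b^k|h|\}\ll|h|^\alpha$, and it is jointly continuous in $\varphi$ and $h$. If $\varphi^+:=(\varphi_{k+1})_k$ denotes the shifted sequence, then
\begin{equation}\label{sym}
G_\varphi(h)=a\,G_{\varphi^+}(bh)\quad\text{and}\quad G_\varphi(-h)=-G_{-\varphi}(h).
\end{equation}
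Let $\Omega(x)$ be the set of coordinatewise limit points of $(\varphi_{n+k}(x))_k$ as $n\to\infty$. This is a non-empty, compact, shift-invariant set of two-sided sequences. The first assertion in (ii) below is Hardy's theorem for $ab>1$.

\begin{lem}\label{limit}
\begin{itemize}
\item[(i)] No tangent function vanishes identically.
\item[(ii)] The function $f$ has no finite derivative. If $x\in\Lambda_\infty(f)$, then $hG_\varphi(h)\ge0$ for all $\varphi\in\Omega(x)$ and $h\in\R$.
\end{itemize}
\end{lem}
\begin{proof}
Choose a Schwartz function $K$ such that $\int K(h)e^{i\xi h}\,dh$ equals $1$ for $\xi=1$ and vanishes for $\xi\notin(1/b,b)$. Termwise integration gives $\int KG_\varphi=e^{i\varphi_0}/(2i)\neq0$, which proves (i).

The left-hand side of (\ref{resc}) equals $\lambda^{-n}h$ times a difference quotient of $f$ at $x$. For $\varphi\in\Omega(x)$, the right-hand side tends to $G_\varphi(h)$ along a subsequence. Hence a finite derivative would force $G_\varphi\equiv0$, and $f'(x)=+\infty$ forces $hG_\varphi(h)\ge0$.
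\end{proof}

\begin{lem}\label{per}
Let $0\le\delta\le\pi/4$ and $s=\pm1$. Suppose that the orbit of $x$ is $(s^n\delta)_{n\geq0}$ or $(-s^n\delta)_{n\geq0}$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $x\in\Lambda_\infty(f)$.
\item[(ii)] $G_\varphi>0$ on $(0,\infty)$, for both sequences $\varphi=\pm(s^k\delta)_{k\in\Z}$.
\item[(iii)] $F>\tan\delta\,|E_s|$ on $[1,b]$.
\end{itemize}
For fixed $b$, these conditions hold whenever $a$ is sufficiently close to $1/b$.
\end{lem}
\begin{proof}
For the two sequences in (ii) we have $G_\varphi=\cos\delta\cdot F\mp\sin\delta\cdot E_s$. Both $F$ and $|E_s|$ are multiplied by $1/a$ when $h$ is multiplied by $b$. Hence (ii) and (iii) are equivalent.

Let $\varphi$ be the periodic extension of the orbit of $x$. Then $f(x+h)-f(x)=G_\varphi(h)+O(h)$, and by (\ref{sym}) the function $|h|^{-\alpha}G_\varphi(h)$ is invariant under $h\mapsto b^2h$. If (ii) holds, then (\ref{sym}) and continuity give $G_\varphi(h)/h\gg|h|^{\alpha-1}$, and (i) follows. If (ii) fails, then $hG_\varphi(h)\le0$ for some $h\ne0$. The difference quotients with increments $b^{-2n}h$ are then bounded above, so that (i) fails.

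Finally, for $h\in[1/b,1]$ and $k\le0$ we have
\begin{equation}\label{prod}
\Delta_k(h)=2\cos(\varphi_k+b^kh/2)\sin(b^kh/2)\ge c\,b^k,
\end{equation}
with $c=c(b)>0$. Thus $G_\varphi(h)\ge c\sigma-2A$, and this is positive for $a$ close to $1/b$.
\end{proof}

For $f=W$ and integer $b$, the orbits satisfy
\begin{equation}\label{rec}
\varphi_{n+1}(x)\equiv b\,\varphi_n(x)-(b-1)\pi/2\pmod{2\pi}.
\end{equation}
It follows that the orbit of $x_b$ is one of $\pm(s_b^n\delta_b)_{n\ge0}$, and so Lemma \ref{per} applies to $x_b$.

\begin{rem}\label{rem2}
(1) If $ab=1$ and $b\geq3$ is an integer, then (\ref{prod}) shows that, for $x=x_b$ and $h\in[1/b,1]$, the sum in (\ref{resc}) is at least $cn-2A$. Negative $h$ are treated alike. Hence $W'(x_b)=+\infty$ in this case too.

(2) For $b=2$ our definition would give $x_b=0$, where $W$ has a maximum. However, along the $3$-periodic orbit of $-2\pi/7$ the mean of $\cos\varphi_n$ equals $\sqrt7/6>0$. For $h\in[1/2,1]$ we have $G_\varphi(h)=h\sum_{k\le0}\lambda^k\cos\varphi_k+O(1)$ as $\lambda\searrow1$. As in Lemma \ref{per}, it follows that $W'(-2\pi/7)=+\infty$ for $a$ close to $1/2$. So the main theorem does not extend to $b=2$.
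\end{rem}

\section{The integral of the tangent functions w.r.t.\ an invariant measure}

In this section $b>1$ is an arbitrary real number. We start with the sign of $F$. The Fourier expansion used for this is of the kind considered in \cite{BL}.

\begin{prop}\label{signF}
There exists $a_0(b)\in(1/b,1)$ such that $F>0$ on $(0,\infty)$ for $a<a_0(b)$, whereas $F$ takes both signs on $(0,\infty)$ for $a>a_0(b)$.
\end{prop}
\begin{proof}
The function $\Psi_a(t):=e^{-\alpha t}F(e^t)=\sum_{n\in\Z}(b^ne^t)^{-\alpha}\sin(b^ne^t)$ is continuous and has period $\log b$. Its Fourier coefficient at the frequency $\xi\in(2\pi/\log b)\Z$ is $M(\alpha+i\xi)/\log b$, where
\[
M(z):=\int_0^\infty\frac{\sin y}{y^{z+1}}\,dy=\frac{\sqrt\pi}{2^{z+1}}\,\frac{\Gamma((1-z)/2)}{\Gamma(1+z/2)}\qquad(0<\operatorname{Re}z<1).
\]
In particular $\Psi_a$ has positive mean, and so $F$ always takes positive values.

Let $1/b<a'<a$, and write $\alpha'=\alpha+2\varepsilon$ for the exponent belonging to $a'$. In terms of Euler's Beta function,
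\[
\frac{M(\alpha'+i\xi)}{M(\alpha+i\xi)}=\frac{2^{-2\varepsilon}}{\Gamma(\varepsilon)^2}\,B\Big(\frac{1-\alpha'-i\xi}2,\varepsilon\Big)\,B\Big(1+\frac{\alpha+i\xi}2,\varepsilon\Big).
\]
Substitute $y=e^{-2t}$ in the Beta integrals. This shows that the two Beta factors, as functions of $\xi$, are Fourier transforms of non-negative integrable functions which are positive on opposite half-lines. Hence $\Psi_{a'}$ is the convolution of $\Psi_a$ with an integrable function which is positive on all of $\R$. Consequently, $\Psi_a\ge0$ implies $\Psi_{a'}>0$. The number $a_0(b):=\sup\{a:\Psi_a\ge0\}$ therefore has the two stated properties, and $a_0(b)>1/b$ by Lemma \ref{per} with $\delta=0$.

To see that $a_0(b)<1$, we use a Riesz product. For a smooth function $K$ supported in $(1,2)$, put
\[
L(K):=\lim_{a\nearrow1}\int KF=\sum_{n\in\Z}\int K(h)\sin(b^nh)\,dh.
\]
Let $K_j(h):=K(h)(1-\sin(b^jh))$. The Fourier transform of $K$ decays rapidly, and $|b^n-b^j|\ge(1-1/b)b^{\max\{n,j\}}$ for $n\ne j$. Hence $\int K_j\to\int K$ and $L(K_j)\to L(K)-\frac12\int K$ as $j\to\infty$. Starting from $K\ge0$ with $\int K=1$, and repeating this step finitely often, we obtain $\widetilde K\ge0$ with $L(\widetilde K)<0$. Thus $F$ takes negative values for $a$ close to $1$.
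\end{proof}

\begin{prop}\label{avg}
If $a<a_0(b)$, then $S'(0)=+\infty$. If $a>a_0(b)$, then every function of the form (\ref{f}) is nowhere differentiable in the generalised sense.
\end{prop}
\begin{proof}
The first assertion follows from Lemma \ref{per} with $\delta=0$. For the second, suppose that $x\in\Lambda_\infty(f)$. Let $\nu$ be a shift-invariant probability measure on $\Omega(x)$, and put $c:=\int\cos\varphi_0\,d\nu$. By Lemma \ref{limit}(ii), for $\varphi\in\Omega(x)$ and $h>0$ we have
\[
|G_\varphi(h)|+|G_\varphi(-h)|=G_\varphi(h)-G_\varphi(-h)=2\sum_{k\in\Z}a^k\cos\varphi_k\,\sin(b^kh).
\]
Integrating, and using the invariance of $\nu$, we find
\[
\int\big(|G_\varphi(h)|+|G_\varphi(-h)|\big)\,d\nu(\varphi)=2c\,F(h)\quad\text{for all }h>0.
\]
The left-hand side is non-negative and $F$ takes both signs, so $c=0$. Hence, for $\nu$-almost every $\varphi$, the function $G_\varphi$ vanishes at all rational points, and therefore identically. This contradicts Lemma \ref{limit}(i).
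\end{proof}

\section{The derivative of the Weierstrass function for odd $b$}\label{sec:odd}

In this section $b\ge3$ is odd and $\delta:=\delta_b$. We use the translate
\[
w(u):=W(u-\pi/2)=\sum_{n\ge0}(s_ba)^n\sin(b^nu),
\]
for which $x_b$ corresponds to $u=\delta$. Define $T:\R\to\R$ and $\tau:[0,\pi]\to[0,\pi/b]$ by
\[
(Tu,\ \tau t):=\begin{cases}(bu,\ t/b)&\text{for }b\equiv1\pmod 4,\\ (bu-\pi,\ (\pi-t)/b)&\text{for }b\equiv3\pmod4.\end{cases}
\]
In both cases we have
\begin{equation}\label{T}
w(u)=\sin u+a\,w(Tu),\qquad \tau\|Tu\|=\|bu\|/b,\qquad T(\pm\delta)\equiv\mp\delta\pmod{2\pi}.
\end{equation}

The terms with $k<0$ in (\ref{resc}) add a slope to $w$ which depends on the past of the orbit. We replace this slope by the one coming from the past which stays closest to $0$. That is, we put
\[
g(u):=\sum_{k\ge0}\lambda^{-k}\cos(\tau^k\|u\|),\quad\text{so that}\quad g(u)=\cos u+\lambda^{-1}g(\tau\|u\|).
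\]
The function $g$ is continuous, even and $2\pi$-periodic. It plays the role of a discounted sub-action (cf.\ \cite{Bou}), since the next lemma shows that this past is the most favourable one.

\begin{lem}\label{g}
The function $g$ is non-increasing on $[\pi/b,\pi]$, and $g(\pi/b-y)\ge g(\pi/b+y)$ for $0\le y\le\pi/b$. Consequently,
\begin{equation}\label{star}
g(u')\ge g(u)\quad\text{whenever}\quad u-u'\in(2\pi/b)\Z\ \text{ and }\ \|u'\|\le\|u\|.
\end{equation}
\end{lem}
\begin{proof}
For $b\equiv1\pmod4$, every term of $g$ decreases on $[0,\pi]$. For $b\equiv3\pmod4$, let $\kappa:=1/(\lambda b)<1/3$ and $t_k:=\tau^kt$, where $t\in(0,\pi)$. Then
\[
g'(t)=-\sin t+\kappa\sin t_1-\kappa^2\sin t_2+\kappa^3\sin t_3-\cdots.
\]
For $k\ge2$ we have $\frac23\cdot\frac{\pi}{b}\le t_k\le\frac\pi b$, and hence $\frac23\sin\frac\pi b\le\sin t_k\le\sin\frac\pi b$. So from $k=2$ on the terms alternate and decrease in modulus, which gives $g'(t)\le-\sin t+\kappa\sin t_1$. If $t\ge\pi/b$, then $t_1\le\min\{t,\pi-t\}$, and thus $g'(t)\le0$. Moreover, integration yields
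\[
g(\pi/b-y)-g(\pi/b+y)\ge2\sin(\pi/b)\,(\sin y-\kappa y)\ge0.
\]
These two properties show that $g(t')\ge g(t)$ whenever $0\le t'\le t\le\pi$ and $t+t'\ge2\pi/b$. In (\ref{star}) we have either $u\equiv u'\pmod{2\pi}$ or $\|u\|+\|u'\|\ge2\pi/b$, and so (\ref{star}) follows.
\end{proof}

We now consider the function
\begin{equation}\label{U}
U(u):=w(u)+\int_0^u(g(t)-\cos t)\,dt=a\,w(Tu)+\int_0^ug(t)\,dt.
\end{equation}
It is odd, it differs from $w$ by a $C^1$ function, and $U(u+2\pi)-U(u)$ is constant. We call $p$ a \emph{point of increase} of a function $V:\R\to\R$ if
\[
(V(u)-V(p))(u-p)>0\quad\text{for all }u\in\R\setminus\{p\}.
\]
Note that this condition is strict and global. Let $\cP$ be the set of points of increase of $U$. Then $\cP=-\cP=\cP+2\pi$.

\begin{lem}\label{P}
The function $a\,U\circ T-U$ is non-decreasing on $\R$ and constant on $[-\pi/b,\pi/b]$. Moreover, $T(\cP)\subset\cP$, and if $\Lambda_\infty(W)\ne\emptyset$ then $\cP\ne\emptyset$.
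\end{lem}
\begin{proof}
By (\ref{U}) we have $aU(Tu)-U(u)=a\int_0^{Tu}(g-\cos)-\int_0^ug$. The derivative of this function is
\[
g(\tau\|Tu\|)-g(u)=g(\|bu\|/b)-g(u).
\]
It vanishes for $|u|\le\pi/b$, and it is non-negative by (\ref{star}). Hence, if $U(u)-U(p)$ has the strict sign of $u-p$ for $|u-p|\le r$, then the same holds at $Tp$ with $br$ in place of $r$. In particular, $T(\cP)\subset\cP$.

If $w'(p)=+\infty$, then $U'(p)=+\infty$, and so the sign condition holds at $p$ for some $r>0$. For large $n$ it therefore holds at $T^np$ with $r=2\pi$. The constant $U(u+2\pi)-U(u)$ is then positive, and it follows that $T^np\in\cP$.
\end{proof}

The next lemma allows us to move points of increase towards the origin.

\begin{lem}\label{move}
Let $0<\ell\le r$, and let $r$ and $-r$ be points of increase of $V$. Suppose that $D(y):=V(y+\ell)-V(y-\ell)$ satisfies
\begin{equation}\label{D}
D(y)\ge D(r-\ell)\ \text{ for }|y|\le r-\ell,\qquad D(y)\le D(r-\ell)\ \text{ for }r-\ell\le y\le r+\ell.
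\end{equation}
Then $r':=r-2\ell$ is a point of increase of $V$.
\end{lem}
\begin{proof}
We may assume that $r'\ne-r$, so that $-r<r'<r$. For $u\ge r$ we have $V(u)\ge V(r)>V(r')$, and for $u\le-r$ we have $V(u)\le V(-r)<V(r')$. For $|u|<r$ and $u\neq r'$, write
\[
V(u)-V(r')=\big(V(u+2\ell)-V(r)\big)+\big(D(r-\ell)-D(u+\ell)\big).
\]
The first bracket has the strict sign of $u-r'$. By (\ref{D}), the second bracket has the same sign or vanishes.
\end{proof}

Note that (\ref{D}) holds if $r\le\pi$ and $D(y)$ is a non-increasing function of $\|y\|$, because then $r+\ell\le2\pi-(r-\ell)$.

\begin{lem}\label{central}
If $\cP\ne\emptyset$, then $\cP\cap[\delta,\pi/b]\ne\emptyset$.
\end{lem}
\begin{proof}
Let $\ell\in(\pi/b)\N$ with $0<\ell\le\pi$. Since $w\circ T$ has period $2\pi/b$, we have $U(y+\ell)-U(y-\ell)=\int_{y-\ell}^{y+\ell}g$. This function of $y$ is even and $2\pi$-periodic. For $y\in[0,\pi]$ we have $\|y-\ell\|\le\|y+\ell\|$, and so by (\ref{star}) it is non-increasing on $[0,\pi]$. Lemma \ref{move} now gives
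\begin{equation}\label{step}
q\in\cP\ \text{ and }\ \ell\le q\le\pi\quad\implies\quad \pm(q-2\ell)\in\cP.
\end{equation}
Repeated application with $\ell=\pi/b$ shows that $\cP$ meets $[0,\pi/b]$. This settles the case $b\equiv1\pmod4$, in which $\delta=0$.

Let $b\equiv3\pmod4$, and assume that $\cP\cap[\delta,\pi/b]=\emptyset$. If $|p|<\delta$, then $\|Tp\|=\pi-b|p|>\delta$. Hence, by Lemma \ref{P}, the set $\cP$ contains some $q\in[\delta,\pi]$, and necessarily $q>\pi/b$. By (\ref{step}) with $\ell=\pi/b$ we can arrange that $\pi/b<q\le3\pi/b$. If $q>2\pi/b$, we use (\ref{step}) with $\ell=2\pi/b$ to replace $q$ by $4\pi/b-q$. Thus $\cP$ meets $[\pi/b,2\pi/b]$.

We now repeat the argument one level deeper. Put $\ell:=\pi/b$, and let
\[
V(v):=a^{-1}U((\pi+v)/b)\quad\text{and}\quad\cR:=\{r:(\pi+r)/b\in\cP\}.
\]
Then $\cR$ is the set of points of increase of $V$, and we have just shown that it meets $[0,\pi]$. By (\ref{step}),
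\begin{equation}\label{refl}
r\in\cR\cap[0,\pi]\implies-r\in\cR.
\end{equation}
With $\gamma(v):=g((\pi+v)/b)$, the identities (\ref{T}) and (\ref{U}) give
\[
V(y+\ell)-V(y-\ell)=2\sin\ell\,\cos y+\lambda^{-1}H(y),\quad\text{where}\quad H(y):=\int_{y-\ell}^{y+\ell}\gamma.
\]
By Lemma \ref{g}, the function $\gamma$ is non-increasing on $[0,2\pi]$, and $\gamma(-v)\ge\gamma(v)$ for $v\in[0,\pi]$. For $0\le y\le\pi+\ell$ we therefore have $\gamma(y-\ell)\ge\gamma(|y-\ell|)\ge\gamma(y+\ell)$, so that $H$ is non-increasing on $[0,\pi+\ell]$. Also, for $0\le y\le\pi-\ell$,
\[
H(-y)-H(y)=\int_{|y-\ell|}^{y+\ell}\big(\gamma(-v)-\gamma(v)\big)\,dv\ge0.
\]
Hence both $H$ and the cosine satisfy (\ref{D}) for every $r\in[\ell,\pi]$. By (\ref{refl}) and Lemma \ref{move}, $r\in\cR\cap[\ell,\pi]$ implies $r-2\ell\in\cR$. After finitely many steps we reach some $r\in\cR$ with $|r|\le\pi/b$.

Since $r=T((\pi+r)/b)\in\cP$, our assumption forces $|r|<\delta$. By (\ref{refl}) we have $(\pi-|r|)/b\in\cP$. As $(\pi-\delta)/b=\delta$, this point lies in $(\delta,\pi/b]$, which is a contradiction.
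\end{proof}

\begin{prop}\label{odd}
If $b\ge3$ is odd and $\Lambda_\infty(W)\ne\emptyset$, then $x_b\in\Lambda_\infty(W)$.
\end{prop}
\begin{proof}
By Lemmas \ref{P} and \ref{central} there exists $p\in\cP\cap[\delta,\pi/b]$. For $e=\pm\delta$ and $h>0$, put $I_e(h):=U(e+h)-U(e)$. If $e+h>p$, then $U(e+h)>U(p)\ge U(e)$, and so $I_e(h)>0$. On the other hand, Lemma \ref{P} and (\ref{T}) give
\begin{equation}\label{self}
I_e(h)=a\,I_{-e}(bh)\quad\text{whenever}\quad e+h\le\pi/b.
\end{equation}
If $e+h\le p$, then finitely many applications of (\ref{self}) lead to the first case. Hence $I_{\pm\delta}>0$ on $(0,\infty)$.

Let $c:=\pi/b-\delta>0$. For small $h>0$, choose $n$ with $c<b^nh\le bc$. By (\ref{self}) and continuity, $I_{\pm\delta}(h)\gg a^n\gg h^\alpha$. Since $U$ is odd, we also have $U(\delta)-U(\delta-h)=I_{-\delta}(h)$. Thus $U'(\delta)=+\infty$, and therefore $w'(\delta)=+\infty$.
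\end{proof}

\section{Fractal analysis of the set of infinite derivative for large $b$}

We return to real $b$ and to arbitrary phases. Put
\[
\eta:=\frac\pi{b-1}\quad\text{and}\quad m(t):=\min_{u\ge1/2}(tu+\sin u)\quad\text{for }t>0.
\]
By the definition of $\lambda_\infty$, we have $m(\sigma)>0$ if and only if $\lambda<\lambda_\infty$. For $t\le1/3$ the value at $u=3\pi/2$ is less than the value at $u=1/2$. The minimum is then attained at the critical point $u_t:=\pi+\arccos t\in(4.3,3\pi/2)$.

We also need the following standard observation. Given real numbers $y_0,\psi_1,\psi_2,\ldots$, there exists $u$ such that
\begin{equation}\label{nest}
|u-y_0|\le\eta\quad\text{and}\quad\|b^ku+\psi_k\|\le\eta\ \text{ for all }k\ge1.
\end{equation}
Indeed, choose $y_k$ successively with $\|b^ky_k+\psi_k\|=0$ and $|y_k-y_{k-1}|\le\pi b^{-k}$. The limit $u$ then satisfies $|u-y_k|\le\eta b^{-k}$ for all $k\ge0$.

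\begin{lem}\label{large}
\begin{itemize}
\item[(i)] Let $b\ge2\pi$, $0\le\delta\le1/2$ and $\sigma':=\sigma\cos(\delta+2\pi/b)$. Suppose that
\begin{equation}\label{suff}
m(\sigma')>(1+\sigma')\delta+A(1+\delta).
\end{equation}
If $|\varphi_n(x)|\le\delta$ for all large $n$, then $x\in\Lambda_\infty(f)$.
\item[(ii)] Let $\sigma\le1/3$, $x\in\Lambda_\infty(f)$ and $\Phi:=\limsup_n|\varphi_n(x)|$. Then
\[
m(\sigma)\ge(\sigma-A)\Phi+\sin\Phi+A-(1+A)\eta^2/2.
\]
\end{itemize}
\end{lem}
\begin{proof}
We write $\varphi_n$ for $\varphi_n(x)$. Changing the signs of $h$ and of all $\varphi_n$ changes the sign of the sum in (\ref{resc}). Hence in (i) we may assume that $h>0$, and in (ii) that $\varphi_n\to\Phi$ along a subsequence.

\emph{ad (i).} Let $h\in[1,b]$. If $j\ge1$ and $|\varphi_{n-j}|\le\delta$, then the term with $k=-j$ in (\ref{resc}) is
\[
a^{-j}\int_0^{b^{-j}h}\cos(\varphi_{n-j}+y)\,dy\ge\lambda^{-j}\min\{h,2\pi\}\cos(\delta+2\pi/b),
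\]
because the integrand is positive. The boundedly many other terms with $k<0$ tend to zero as $n\to\infty$. The terms with $k\ge1$ contribute at least $-A(1+\delta)$. So the sum is at least
\[
\sigma'\min\{h,2\pi\}+\sin(\varphi_n+h)-\delta-A(1+\delta)-o(1).
\]
For $h\le2\pi$ the first two terms add up to at least $m(\sigma')-\sigma'\delta$. For $h\ge2\pi$ they add up to at least $2\pi\sigma'-1\ge m(\sigma')$. By (\ref{suff}), the sum therefore exceeds a positive constant, uniformly for $h\in[1,b]$ and large $n$. The corresponding difference quotients are $\gg\lambda^n$.

\emph{ad (ii).} Here $b>4$ and $\eta<1.05$. By (\ref{nest}), for each $n$ there is $u$ with $|u-u_\sigma|\le\eta$ such that $h:=u-\varphi_n$ satisfies $\sin(\varphi_{n+k}+b^kh)\le-\cos\eta$ for all $k\ge1$. As $u>\pi$, we have $h>0$, and so the sum in (\ref{resc}) is positive for large $n$. Its terms with $k<0$ contribute at most $\sigma h$. Hence
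\[
0<\sigma(u-\varphi_n)+\sin u-\sin\varphi_n-A\cos\eta+A\Phi+o(1).
\]
Since $\sigma u+\sin u\le m(\sigma)+\eta^2/2$ and $\cos\eta\ge1-\eta^2/2$, the assertion follows.
\end{proof}

Part (i) of the next proposition recovers Hata's condition \cite{Hat}, and part (ii) shows that it is optimal.

\begin{prop}\label{dim}
\begin{itemize}
\item[(i)] If $\lambda\ge\lambda_\infty$, then $a>a_0(b)$, and hence $\Lambda_\infty(f)=\emptyset$.
\item[(ii)] For each $\lambda\in(1,\lambda_\infty)$ there exists $C>0$ such that, for all sufficiently large $b$, for $a=\lambda/b$ and for all phases,
\[
\dim_H(\Lambda_\infty(f))\ge1-C/\log b.
\]
\end{itemize}
\end{prop}
\begin{proof}
\emph{ad (i).} We have $\sigma<1/3$, $m(\sigma)\le0$, $\eta<0.7$ and $A=\lambda/(b-\lambda)>1.7\,\eta$. By (\ref{nest}) there is $u$ within $\eta$ of $u_\sigma$ such that $\sin(b^ku)\le-\cos\eta<-3/4$ for all $k\ge1$. Then
\[
F(u)\le\sigma u+\sin u-3A/4\le\eta^2/2-3A/4<0.
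\]
By continuity in $a$, we have $F\ge0$ on $(0,\infty)$ for $a\le a_0(b)$. Hence $a>a_0(b)$, and Proposition \ref{avg} applies.

\emph{ad (ii).} Since $m(\sigma)>0$, we can fix $\delta\in(0,1/2]$ with $m(\sigma\cos\delta)>(1+\sigma)\delta$. Then (\ref{suff}) holds for all large $b$. Call the components of $\{x:|\varphi_n(x)|\le\delta\}$ the intervals of order $n$. They have length $2\delta b^{-n}$, and their centres are $2\pi b^{-n}$ apart. In each of them we can therefore select $N:=\lfloor\delta(b-1)/\pi\rfloor$ intervals of order $n+1$. Starting from one interval of order $0$, this defines a Cantor set, which lies in $\Lambda_\infty(f)$ by Lemma \ref{large}(i). Give each selected interval of order $n$ the mass $N^{-n}$. A set of diameter at most $b^{-n}$ meets at most one interval of order $n$. So the mass distribution principle (see \cite{Fal}) gives the lower bound $\log N/\log b$.
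\end{proof}

\begin{prop}\label{even}
If $b\ge50$ is even and $\Lambda_\infty(W)\ne\emptyset$, then $x_b\in\Lambda_\infty(W)$.
\end{prop}
\begin{proof}
Let $x\in\Lambda_\infty(W)$, let $\Phi$ be as in Lemma \ref{large}, and put $\Phi_0:=3\pi/(2(b+1))$. By (\ref{rec}), the numbers $\varphi_{n+1}(x)-b\varphi_n(x)$ are all congruent modulo $2\pi$ to the same $c\in\{\pm\pi/2\}$.

Suppose first that $\Phi<\Phi_0$. For large $n$ these numbers then have modulus less than $3\pi/2$, and so they equal $c$. The only bounded orbit of $u\mapsto bu+c$ is its fixed point. Hence $b^nx\equiv x_b\pmod{2\pi}$ for some $n$. Since $W(y)-a^nW(b^ny)$ is smooth, it follows that $x_b\in\Lambda_\infty(W)$.

Now suppose that $\Phi\ge\Phi_0$. It suffices to verify (\ref{suff}) for $\delta=\delta_b$. By Proposition \ref{dim}(i) we have $\lambda<\lambda_\infty$. Together with $b\ge50$, this gives
\[
\sigma>0.217,\quad A<0.127,\quad\delta<\frac{1.61}b,\quad\eta<\frac{3.21}b,\quad\sin\Phi_0>\frac{4.6}b,\quad\sigma-\sigma'<\frac{32\,\sigma}{b^2}.
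\]
If $\sigma>1/3$, then $\sigma'>0.32$. The function $t\mapsto m(t)-t\delta$ is increasing, and $m(0.32)=0.456\ldots$. Hence
\[
m(\sigma')-\sigma'\delta>0.4>\delta+A(1+\delta),
\]
which is (\ref{suff}).

If $\sigma\le1/3$, we use Lemma \ref{large}(ii). The function $t\mapsto(\sigma-A)t+\sin t$ is concave on $[\Phi_0,\pi]$, and at both endpoints it exceeds $4.6\,(1+\sigma-A)/b$. Therefore
\[
m(\sigma)\ge4.6\,(1+\sigma-A)/b+A-6/b^2.
\]
Since $u_{\sigma'}<3\pi/2$, we also have $m(\sigma')\ge m(\sigma)-\frac{3\pi}2(\sigma-\sigma')\ge m(\sigma)-51/b^2$. Combining these estimates, we obtain
\begin{align*}
b\,\big(m(\sigma')-(1+\sigma')\delta-A(1+\delta)\big)&\ge4.6\,(1+\sigma-A)-1.61\,(1+\sigma+A)-57/b\\
&\ge1.85-6.21\,A>0.\qedhere
\end{align*}
\end{proof}

\section{The critical parameter of the Weierstrass function}

From now on $b$ is an odd integer with $b\ge3$, or an even integer with $b\ge50$. We put $\delta:=\delta_b$, and $\varphi$ stands for either of the two sequences $\pm(s_b^k\delta)_{k\in\Z}$. We write $G^a_\varphi$ to display the dependence on $a$. It remains to show that the conditions in Lemma \ref{per} are monotone in $a$. For $b=3$ we first check one value directly.

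\begin{lem}\label{three}
For $b=3$, both functions $G^{1/2}_\varphi$ are positive on $(0,\infty)$.
\end{lem}
\begin{proof}
By (\ref{sym}) it suffices to consider $h\in[\pi/2,3\pi/2]$. For $k<0$ we then have $\Delta_k(h)\ge0$ if $\varphi_k=\pi/4$, and $\Delta_k(h)\ge3^kh/\sqrt2$ if $\varphi_k=-\pi/4$. The terms with $k\ge0$ contribute at least $\sin(\varphi_0+h)-1-\frac23\sin\varphi_0$. Summing the geometric series, we obtain
\[
G^{1/2}_\varphi(h)\ge\begin{cases}0.8\,h+\sin(h+\pi/4)-1.48&\text{for }\varphi_0=\pi/4,\\ 0.5\,h+\sin(h-\pi/4)-0.53&\text{for }\varphi_0=-\pi/4.\end{cases}
\]
The first expression is smallest at $h=3\pi/4+\arccos0.8$, where it exceeds $0.3$. The second is at least $\pi/4-0.53$ for $h\le5\pi/4$, and at least $5\pi/8-1.53$ otherwise.
\end{proof}

\begin{prop}\label{mono}
Let $1/b<a'<a<1$. If both functions $G^a_\varphi$ are non-negative on $(0,\infty)$, then both functions $G^{a'}_\varphi$ are positive on $(0,\infty)$.
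\end{prop}
\begin{proof}
For $b=3$ we may assume that $a\ge1/2$, since otherwise Lemma \ref{three} allows us to replace $a$ by $1/2$. We claim that the partial sums $Z_n(h):=\sum_{k\le n}a^k\Delta_k(h)$ are non-negative for all $n\in\Z$ and $h>0$. The shift permutes the two sequences $\varphi$, so it suffices to consider $n=0$.

First let $0<h\le2\pi/b$. The product formula in (\ref{prod}) shows that all terms of $Z_0(h)$ are positive, with one possible exception. This is the term $k=0$ when $b=3$, $\varphi_0=\pi/4$ and $h\ge\pi/2$. In that case $\Delta_0(h)\ge\sin\frac\pi{12}-\sin\frac\pi4\ge-\Delta_{-1}(h)$, so that again $Z_0(h)>0$.

Next, the tail $G^a_\varphi-Z_0$ has period $2\pi/b$. Let $-\rho$ be its minimum. It is attained along an arithmetic progression with difference $2\pi/b$, and by hypothesis $Z_0\ge\rho$ at the positive points of this progression. Since $|Z_0''|\le\lambda b/(\lambda b-1)$, linear interpolation between these points proves the claim, provided that
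\begin{equation}\label{rho}
\rho\ge\frac{\pi^2}{2b^2}\cdot\frac{\lambda b}{\lambda b-1}.
\end{equation}
Note that the right-hand side is less than $\pi^2/(2b(b-1))$.

For odd $b$, the tail equals $a\,(w(\varphi_1+bh)-w(\varphi_1))$, and $w(-\pi/2)=-1/(1-a)$. Hence
\[
\rho\ge\frac a{1-a}-\frac{a\sin\delta}{1+a},
\]
and this bound increases with $a$. For $b=3$ and $a\ge1/2$ it exceeds $0.76$, whereas the right-hand side of (\ref{rho}) is at most $\pi^2/14<0.71$. For odd $b\ge5$ we use $a>1/b$, which reduces (\ref{rho}) to
\[
1-\frac{b-1}{b+1}\sin\delta\ge\frac{\pi^2}{2b}.
\]
For $b=5$ this reads $1\ge0.986\ldots$, and for $b=7$ it reads $0.712\ldots\ge0.704\ldots$. For $b\ge9$ it follows from $1-\pi/12>\pi^2/18$. Finally, for even $b\ge50$, (\ref{nest}) gives $\rho\ge A(\cos\eta-\delta)>0.9/(b-1)$, which also implies (\ref{rho}). This proves the claim.

Now let $r:=a'/a$. The sums $Z_n(h)$ are bounded as $n\to\infty$, and they are $O(\lambda^n)$ as $n\to-\infty$. Since $1/\lambda<r<1$, summation by parts gives
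\[
G^{a'}_\varphi(h)=(1-r)\sum_{n\in\Z}r^nZ_n(h).
\]
All terms are non-negative, and those with $b^nh\le2\pi/b$ are positive.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $b\ge3$ be odd, or let $b\ge50$ be even. There exists $a_*(b)\in(1/b,1)$ such that, for $1/b<a<1$, the following are equivalent.
\begin{itemize}
\item[(i)] $W$ has an infinite derivative at some point.
\item[(ii)] $W'(x_b)=+\infty$.
\item[(iii)] $F(h)>\tan\delta_b\,|E_{s_b}(h)|$ for all $h\in[1,b]$.
\item[(iv)] $a<a_*(b)$.
\end{itemize}
The number $a_*(b)$ is the unique zero in $(1/b,1)$ of the function
\[
a\mapsto\min_{1\le h\le b}\big(F(h)-\tan\delta_b\,|E_{s_b}(h)|\big).
\]
\end{thm}
\begin{proof}
Since $W$ is even, (i) means that $\Lambda_\infty(W)\ne\emptyset$. So (i) and (ii) are equivalent by Propositions \ref{odd} and \ref{even}, and (ii) and (iii) are equivalent by Lemma \ref{per}.

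The displayed function is continuous. It is positive near $1/b$ by Lemma \ref{per}, and negative for $a>a_0(b)$ by Proposition \ref{signF}. By Proposition \ref{mono}, if it is non-negative at some $a$, then it is positive on $(1/b,a)$. Hence it has exactly one zero $a_*(b)$, and it is positive precisely for $a<a_*(b)$.
\end{proof}

We conclude with the resulting sharp form of Weierstrass's theorem.

\begin{cor}
Let $b$ be as in Theorem \ref{main}, and let $0<a<1$. Then $W$ is nowhere differentiable in the generalised sense if and only if $a\ge a_*(b)$. Moreover, $a_*(b)\le a_0(b)$, with equality for $b\equiv1\pmod4$, and
\[
b\,a_*(b)<\lambda_\infty=\lim_{b\to\infty}b\,a_*(b).
\]
\end{cor}
\begin{proof}
For $ab<1$ the function $W$ is continuously differentiable, and the case $ab=1$ is covered by Remark \ref{rem2}(1). For $ab>1$, combine Theorem \ref{main} with Lemma \ref{limit}(ii). The comparison with $a_0(b)$ follows from condition (iii) and Proposition \ref{signF}. The last assertion follows from the two parts of Proposition \ref{dim}.
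\end{proof}

\end{document}
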